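\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\Tr}{Tr}

\title[Global well-posedness for the magnetic Hartree equation]{The Hartree equation with a constant magnetic field: Global well-posedness and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Hartree equation for infinitely many electrons in a constant magnetic field, near a Fermi sea. Dong proved local existence for Hilbert--Schmidt perturbations with one magnetic derivative in each variable. We show that the equation is locally well-posed with $s$ derivatives for every $s>1/4$, and ill-posed for $0\le s\le 1/4$. In the whole range $s>1/4$, self-adjoint data of any size have global solutions. This holds for short-range interactions of any sign and strength with at most Coulomb singularities, and for a generic real interaction in $L^1$. The proof does not use the energy. It rests on the optimal collapsing estimate and on a bound for the density that is almost linear in the scaling critical norm of a large time-dependent potential.
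\end{abstract}
\maketitle

\section{Introduction}

Consider electrons in the plane, subject to a perpendicular magnetic field of constant strength $b>0$. Up to an additive constant, the one particle Hamiltonian is
\[
H=D^*D=\sum_{j\ge0}2bj\,P_j,\qquad D=-2\partial_{\bar z}-\frac b2z,\quad z=x^1+ix^2 .
\]
The projection $P_j$ onto the $j$-th Landau level has the kernel
\begin{equation}\label{kernel}
P_j(x,y)=p_j(x-y)e^{-ib(x^1y^2-x^2y^1)/2},\qquad p_j(x)=\frac b{2\pi}L_j\Big(\frac{b|x|^2}2\Big)e^{-b|x|^2/4},
\end{equation}
where $L_j$ is the Laguerre polynomial. In the Hartree approximation with pair interaction $v$, the density matrix solves $i\partial_t\gamma=[H+v*\rho_\gamma,\gamma]$, where $\rho_\gamma(x)=\gamma(x,x)$. An operator $\Pi=\sum_jl_jP_j$ with $\sum|l_j|<\infty$ has constant density, so it is a stationary solution. Filled Landau levels and the Fermi--Dirac states are of this form. The perturbation $Q=\gamma-\Pi$ solves
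\begin{equation}\label{main}
i\partial_tQ=[H+v*\rho_Q,Q]+[v*\rho_Q,\Pi],\qquad Q(0)=Q_0 .
\end{equation}

Without a magnetic field, this problem was introduced by Lewin and Sabin \cite{LS}. They obtained global solutions for data of finite relative (free) energy, when $\hat v$ is nonnegative or has a small negative part. Singular interactions were then treated in \cite{CHP,HH}, again through the relative (free) energy. Local solutions for Hilbert--Schmidt data, under assumptions on the density of the free evolution, are constructed in \cite{LS,HY}.

The magnetic problem \eqref{main} was studied by Dong \cite{Dong}. To describe his result and ours we need the following spaces.

\begin{definition}
Let $\Lambda=(1+H/2b)^{1/2}$, and let $\cH^s$ be the space of operators for which the Hilbert--Schmidt norm $\|Q\|_{\cH^s}=\|\Lambda^sQ\Lambda^s\|_{\Sc^2}$ is finite. Write $\tilde Q(t)=e^{itH}Q(t)e^{-itH}$. For a compact interval $I$, the space $\X^s(I)$ consists of all $Q\in C(I;\cH^s)$ with
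\[
\|Q\|_{\X^s(I)}=\sup_{t\in I}\|Q(t)\|_{\cH^s}+\sup_{t_0<\dots<t_n}\Big(\sum_i\|\tilde Q(t_i)-\tilde Q(t_{i-1})\|_{\cH^s}^{8/5}\Big)^{5/8}<\infty .
\]
\end{definition}

The density $\rho_Q=\rho(Q)$ is the limit of $(e^{-\varepsilon H}Qe^{-\varepsilon H})(x,x)$ as $\varepsilon\downarrow0$, in the sense of distributions (in $(t,x)$ if $Q$ depends on time). We will see that it exists for $Q\in\X^s$, $s>1/4$. A mild solution of \eqref{main} is a function $Q\in\X^s$ such that
\begin{equation}\label{mild}
\tilde Q(t)=Q_0-i\int_0^t[\tilde V(\tau),\tilde Q(\tau)+\Pi]\,d\tau,\qquad V=v*\rho_Q,
\end{equation}
as sesquilinear forms on the Schwartz space. On the stationary state we assume
\begin{equation}\label{hyp}
\sum_{j\ge0}(1+j)^{2\max(s,1)}|l_j|^2<\infty .
\end{equation}

The main theorem of \cite{Dong} gives a solution for a short time when $s=1$, $Q_0\in\cH^1$, $v\in L^1$ and \eqref{hyp} holds. Two problems are posed in \cite[Section 6]{Dong}. The first is to lower $s$, and it is conjectured there that the best range might be $s>1/3$. The second is to prove global existence when $\Lambda Q_0\Lambda$ is of trace class. Our main theorem addresses both. Let $C$ run over the unit squares of the integer lattice, and put
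\[
\|v\|_{\ell^1L^2}=\sum_C\|v\|_{L^2(C)},\qquad \|v\|_{\ell^1L^{2,\infty}}=\sum_C\ \sup_{a>0}\ a\,|\{x\in C:|v(x)|>a\}|^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $s>1/4$ and assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Let $v$ be a finite complex measure. For every $Q_0\in\cH^s$, Equation \eqref{main} has a unique mild solution in $\X^s([-T,T])$, where $T=c(1+\|Q_0\|_{\cH^s})^{-8}$ and $c=c(s,b,\Pi,\|v\|)>0$. The solution is a locally Lipschitz function of $Q_0$ and $v$.
\item[(ii)] Let the $l_j$ be real and let $v\in\ell^1L^{2,\infty}$ be real. For every self-adjoint $Q_0\in\cH^s$ the solution is global. For every $T$, the map $Q_0\mapsto Q\in\X^s([-T,T])$ is Lipschitz on bounded sets of self-adjoint data.
\item[(iii)] For fixed real $l_j$, the conclusion of \textup{(ii)} holds for all $v$ in a dense $G_\delta$ subset of $L^1(\R^2;\R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
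Part (ii) covers every real $v$ with $|v(x)|\le C|x|^{-1}\langle x\rangle^{-1-\epsilon}$, such as an attractive or repulsive screened Coulomb potential. There is no condition on the sign, size or parity of $v$. The data may have infinite relative energy, and neither $\Pi$ nor $\Pi+Q_0$ has to be positive. We do not prove global existence for \emph{every} real $v\in L^1$; see Section \ref{sec:conclusion}.
\end{remark}

The range of $s$ cannot be enlarged, even for data that obey the Pauli principle.

\begin{theorem}\label{thm:ill}
Let $v\ne0$ be a finite real measure, and let $\Pi\neq0$ be self-adjoint and satisfy \eqref{hyp} with $s=1$. There are nonnegative operators $Q_{0,\nu}\in\bigcap_s\cH^s$ with $\|Q_{0,\nu}\|_{\cH^{1/4}}\to0$ and the following property. There is no $T>0$ such that the corresponding solutions exist in $\X^1([0,T])$ for all large $\nu$ and tend to zero in $C([0,T];\Sc^2)$. If $0\le\Pi\le1$, then $0\le\Pi+Q_{0,\nu}\le1$ for large $\nu$.
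\end{theorem}

So for $0\le s\le1/4$ the solution map has no extension to $\cH^s$ that is continuous at the origin. The threshold $1/4$ comes from the linear flow. Define
\[
w_s(\xi)=\begin{cases}|\xi|^{1-2s}\langle\xi\rangle^{4s-1},&1/4<s<1/2,\\ \langle\xi\rangle\,(1+|\log|\xi||)^{-1/2},&s=1/2,\\ \langle\xi\rangle^{s+1/2},&s>1/2.\end{cases}
\]

\begin{theorem}[Optimal Collapsing Estimate]\label{thm:collapse}
Let $w\ge0$ be measurable and $s>1/4$. The estimate
\begin{equation}\label{collapse}
\big\|w(-i\nabla)\rho(e^{-itH}Q_0e^{itH})\big\|_{L^2([0,\pi/b]\times\R^2)}\lesssim\|Q_0\|_{\cH^s}
\end{equation}
holds if and only if $w\lesssim w_s$ almost everywhere. For $s\le1/4$ it holds only if $w=0$ almost everywhere.
\end{theorem}

For $s=1$ the density has $3/2$ derivatives, compared with any number below $5/4$ in \cite[Theorem 2]{Dong}. The threshold and the high frequency exponents agree with those found for the Laplacian by Chen, Hong and Pavlovi\'c \cite[Theorem 3.3]{CHP}. As in \cite{Dong} we expand in a Fourier series in time. We then sum over the Landau levels with a generating function, and so avoid pointwise bounds on Laguerre polynomials.

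The global result has two further ingredients. The first is Proposition \ref{prop:large}. In its simplest form it says that the propagator $U$ of $H+V(t)$, with $V$ real, satisfies
\[
\|\rho(UGU^*)-\rho(e^{-itH}Ge^{itH})\|_{L^2_{t,x}}\lesssim\|G\|_{\Sc^2}\,\|V\|_{L^2_{t,x}}\log^{3/2}\big(2+\|V\|_{L^2_{t,x}}\big).
\]
It starts from Schatten bounds for the Dyson series, which go back to Frank, Lewin, Lieb and Seiringer \cite{FLLS}. The new point is the almost linear dependence on a large $V$, which is what allows us to reach $s>1/4$. The second ingredient is a Gr\"onwall inequality for the number of particles excited out of a reference state, in the spirit of Pickl's counting method \cite{Pickl}. Unitarity makes this inequality linear. We join the two by splitting the data at a high Landau level, an idea familiar from Bourgain's high--low method \cite{Bourgain}.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:H} collects the facts about $H$ that we need. In Section \ref{sec:estimates} we prove Theorem \ref{thm:collapse} and the estimates for the flow with a potential. Theorems \ref{thm:main} and \ref{thm:ill} are proved in Section \ref{sec:wp}, and Section \ref{sec:conclusion} describes what remains open.

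\section{Notation}\label{sec:notation}

The Schatten classes are $\Sc^p$. The symbol $\|\cdot\|$ denotes the norm of a bounded operator or the total variation of a measure. The Fourier transform is unitary. Implicit constants may depend on $b$, $s$, $\Pi$ and an upper bound $T$ for the length of the time interval. Mixed norms are written with time first, as in $L^2L^2$. We use the function spaces with norms
\[
\|f\|_{\cY^s}=\|w_s\hat f\|_{L^2},\qquad\|f\|_{\cE}=\|\min(1,|\xi|^{1/2})\hat f\|_{L^2},\qquad\|f\|_{Z^s_R}=\|\langle\nabla/R\rangle^sf\|_{L^{8/3}+L^4},
\]
where $R\ge1$, and we put $Z^s=Z^s_1$. Note that $\cY^s\subset\dot H^{1/2}\subset\cE\subset L^2+L^4$. Replacing $\Lambda$ by $\Lambda_R=(1+R^{-2}H/2b)^{1/2}$ gives equivalent norms $\cH^s_R$ and $\X^s_R$. For $s\ge0$, uniformly in $R$,
\begin{equation}\label{Rnorms}
R^{-2s}\|Q\|_{\cH^s}\le\|Q\|_{\cH^s_R}\lesssim\|Q\|_{\Sc^2}+R^{-s}\|Q\|_{\cH^s}.
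\end{equation}

If $Y$ is bounded from $L^2$ to $L^2\cap L^\infty$, then $\|fY\|_{\Sc^2}\le\|f\|_{L^2}\|Y\|_{L^2\to L^\infty}$. For such $Y$, and also for $Y\in\Sc^2$, every $A\in\Sc^2$ satisfies $\rho(AY^*)(x)=\int A(x,y)\overline{Y(x,y)}\,dy$. To see this, pair the regularized density with a test function $W$. The result is $\Tr\big((\bar We^{-\varepsilon H}Y)^*e^{-\varepsilon H}A\big)$. The second factor converges in $\Sc^2$. The first converges weakly in $\Sc^2$, because $e^{-\varepsilon H}$ is uniformly bounded on $L^\infty$ by \eqref{mehler} below. In particular
\begin{equation}\label{factor}
\|\rho(AY^*)\|_{L^2}\le\|A\|_{\Sc^2}\|Y\|_{L^2\to L^\infty},\qquad\|\rho(AY^*)\|_{L^1}\le\|A\|_{\Sc^2}\|Y\|_{\Sc^2}.
\end{equation}

\section{Properties of $H$}\label{sec:H}

We recall from \cite[Section 3]{Dong} that $[D,H]=2bD$ and that
\begin{equation}\label{strichartz}
\|e^{-itH}\|_{L^1\to L^\infty}\lesssim\frac1{|\sin bt|},\qquad\|e^{-itH}u\|_{L^qL^r}\lesssim\|u\|_{L^2}\quad\Big(\frac1q+\frac1r=\frac12,\ q>2\Big).
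\end{equation}
The generating function of the Laguerre polynomials gives
\begin{equation}\label{mehler}
\sum_jz^jp_j(x)=\frac b{2\pi(1-z)}\exp\Big(-\frac{b|x|^2}4\,\frac{1+z}{1-z}\Big),\qquad|z|<1 .
\end{equation}
Put $\lambda=|\xi|^2/2b$ and $\alpha_{jk}(\xi)=\frac{2\pi}b\int p_jp_ke^{-ix\cdot\xi}\,dx$. By \eqref{kernel} and Plancherel's theorem,
\begin{equation}\label{blocks}
\|P_jfP_k\|_{\Sc^2}^2=\iint\overline{f(x)}\,(p_jp_k)(x-y)f(y)\,dx\,dy=\frac b{2\pi}\int|\hat f|^2\alpha_{jk}\,d\xi .
\end{equation}
Hence $\alpha_{jk}=\alpha_{kj}\ge0$. The first identity in the next lemma is a form of the classical Hille--Hardy formula.

\begin{lemma}\label{lem:alpha}
For $|zw|<1$,
\begin{equation}\label{gen}
\sum_{j,k}\alpha_{jk}z^jw^k=\frac1{1-zw}\exp\Big(-\lambda\frac{(1-z)(1-w)}{1-zw}\Big).
\end{equation}
For every $k$ and every $a\ge0$,
\begin{equation}\label{moments}
\sum_j\alpha_{jk}=1,\qquad\sum_j(j-k)^2\alpha_{jk}=\lambda^2+(2k+1)\lambda,\qquad\sum_j(1+j)^a\alpha_{jk}\lesssim_a(1+k+\lambda)^a .
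\end{equation}
For integers $n\ge2$ and $m\ge0$, the sum $F_{n,m}=\sum_k(1-1/n)^k\alpha_{k+m,k}$ satisfies
\begin{equation}\label{F}
F_{n,m}=\frac n{2\pi}\int_{-\pi}^\pi e^{-(2n-1)\lambda(1-\cos\theta)}\cos(\lambda\sin\theta-m\theta)\,d\theta\lesssim\frac n{(1+n\lambda)^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
For $|z|,|w|<1$, \eqref{gen} is the Fourier transform of a product of two Gaussians \eqref{mehler}. The right side is holomorphic on $\{|zw|<1\}$, which is a union of polydiscs centered at the origin. So the series converges absolutely on that set. The coefficient of $w^k$ is
\[
\sum_j\alpha_{jk}z^j=z^ke^{\lambda(z-1)}L_k\big(-\lambda(z-1)^2/z\big).
\]
Setting $z=1$ gives the first identity in \eqref{moments}. Dividing by $z^k$ and applying $(z\partial_z)^2$ at $z=1$ gives the second. For $z=1+(1+k+\lambda)^{-1}$ the right side is at most $e^3$, since $L_k(-x)\le e^{kx}$ for $x\ge0$. This proves the third bound. For \eqref{F}, put $z=e^{i\theta}$ and $w=(1-1/n)e^{-i\theta}$ in \eqref{gen} and take the $m$-th Fourier coefficient.
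\end{proof}

\begin{lemma}\label{lem:comm}
Let $s\ge0$ and assume \eqref{hyp}. Then $\|[f,\Pi]\|_{\cH^s}\lesssim\|f\|_{H^s}$. If $s\le3/4$, then $\|[f,\Pi]\|_{\cH^s}\lesssim\|\langle\nabla\rangle^sf\|_{\cE}$. Consequently
\begin{equation}\label{embed}
\|f\|_{Z^s}+\|[f,\Pi]\|_{\cH^s}\lesssim\|f\|_{\cY^{s'}}\qquad\text{if }s'>\tfrac14\text{ and }s+\tfrac14<\min\big(2s',s'+\tfrac12\big).
\end{equation}
In particular \eqref{embed} holds for $s=s'>1/4$.
\end{lemma}

\begin{proof}
By density we may take $f$ to be a Schwartz function. We have $P_j[f,\Pi]P_k=(l_k-l_j)P_jfP_k$. By \eqref{blocks} and symmetry,
\[
\|[f,\Pi]\|_{\cH^s}^2\lesssim\int|\hat f|^2\sum_k|l_k|^2(1+k)^s\sum_{j\ne k}(1+j)^s\alpha_{jk}\,d\xi .
\]
By \eqref{moments} the inner sum is $O((1+k)^s\langle\xi\rangle^{2s})$, which gives the first bound. If $s\le3/4$ and $j\neq k$, then $(1+j)^s\le2(1+k)^s|j-k|$. For $|\xi|\le1$, Cauchy--Schwarz and \eqref{moments} therefore bound the inner sum by $C(1+k)^{s+1/2}|\xi|$. Since $2s+\frac12\le2$, the second bound follows.

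For the $Z^s$ norm in \eqref{embed}, use $\dot H^{1/2}\subset L^4$ at low frequencies and $H^{1/4}\subset L^{8/3}$ at high frequencies. For the commutator, use the first bound if $s'>1/2$ and the second if $s'\le1/2$.
\end{proof}

For $s\le1/2$ the low frequencies of the density need not be in $L^2$. We will put them into the reference dynamics. Call a real potential $V_\flat$ \emph{slow} if $\hat V_\flat(t)$ is supported in the unit ball and $V_\flat\in L^2\dot H^{1/2}$. Let $U_\flat(t,\tau)$ be the unitary propagator of $H+V_\flat$. Constants in statements about $U_\flat$ depend on an upper bound for $\|V_\flat\|_{L^2\dot H^{1/2}}$. This norm controls $\|\hat V_\flat\|_{L^1L^1}$ and all the norms $\|V_\flat\|_{L^2Z^s}$.

Given $0<\delta<1/4$, define
\begin{equation}\label{omega}
g_j=|l_j|+(1+j)^{-1-\delta},\qquad\omega=\sum_jg_j^{1/2}P_j,\qquad S=\sum_j\frac{l_j}{g_j}P_j .
\end{equation}
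Then $\Pi=\omega S\omega$ and $\|S\|\le1$. By \eqref{hyp}, both $\sum g_j$ and $\sum(1+j)^{1+\delta}g_j^2$ are finite.

\begin{lemma}\label{lem:slow}
If $V_\flat$ is slow, then
\[
\|U_\flat(t,\tau)\|_{L^1\to L^\infty}\lesssim\frac1{|\sin b(t-\tau)|},\qquad\|U_\flat(t,\tau)\omega\|_{L^2\to L^\infty}\lesssim1,\qquad\|fU_\flat(t,\tau)\omega^2\|_{\Sc^1}\lesssim\|f\|_{\ell^1L^2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $V_\flat=0$. The first bound is in \eqref{strichartz}. The second holds because $\omega$ commutes with $H$ and $\omega^2(x,x)=\frac b{2\pi}\sum g_j$. The third is a magnetic version of the Birman--Solomyak criterion \cite[Chapter 4]{Simon}. It suffices to treat $f$ supported in a unit square. Let $\zeta$ be a translate of a fixed test function, with $\zeta=1$ on that square, and let $a=1+\delta$. By \eqref{blocks} and \eqref{moments},
\[
\|f\omega^2\|_{\Sc^1}^2\le\|f\Lambda^{-a}\|_{\Sc^2}^2\|\Lambda^a\zeta\omega^2\|_{\Sc^2}^2\lesssim\|f\|_{L^2}^2\sum_j(1+j)^{-a}\cdot\|\zeta\|_{H^a}^2\sum_k(1+k)^ag_k^2 .
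\]

For general $V_\flat$ we use an observation of \cite{JSS}. Since $H$ is quadratic in $x$ and $-i\nabla$, the operator $e^{-itH}e^{i\xi\cdot x}e^{itH}$ is a phase space translation $u\mapsto e^{i(c+\eta\cdot x)}u(x-y)$. Insert the Fourier integral of $V_\flat$ into the Dyson series. This expresses $U_\flat(t,\tau)e^{i(t-\tau)H}$ as an integral of phase space translations against a measure of total variation at most $\exp\|\hat V_\flat\|_{L^1L^1}$. Each such translation is an isometry of $L^\infty$, and it conjugates $f$ to a translate of $f$. The three bounds thus follow from the case $V_\flat=0$.
\end{proof}

\section{Strichartz and Collapsing Estimates}\label{sec:estimates}

\subsection{The free flow}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Let $W=\sum_{m\in\mathbb Z}e^{-2ibmt}W_m(x)\in L^2([0,\pi/b]\times\R^2)$. Let $Q_0$ have finite rank and finitely many nonzero blocks $P_kQ_0P_j$. Such operators are dense in $\cH^s$, and
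\[
\int_0^{\pi/b}\!\!\int W\rho(e^{-itH}Q_0e^{itH})\,dx\,dt=\frac\pi b\sum_{j,k}\Tr(P_jW_{j-k}P_kQ_0).
\]
By \eqref{blocks}, the squared norm of this functional on $\cH^s$ is a constant times
\[
\sum_m\int|\hat W_m|^2\,\Sigma_{|m|}\,d\xi,\qquad\Sigma_m(\xi)=\sum_{k\ge0}\frac{\alpha_{k+m,k}(\xi)}{(1+k)^s(1+k+m)^s}.
\]
By duality, \eqref{collapse} holds if and only if $w^2\sup_m\Sigma_m$ is essentially bounded. We claim that for $s>0$ and $\lambda>0$,
\begin{equation}\label{twosided}
\sup_m\Sigma_m\sim\sum_{n=2,4,8,\dots}\frac{n^{1-s}}{(n+\lambda)^s(1+n\lambda)^{1/2}} .
\end{equation}

For the upper bound, \eqref{gen} with $z=w=1/2$ gives $\sum_{j,k\le\lambda/6}\alpha_{jk}\le\frac43(2/e)^{\lambda/3}$. So the terms with $k+m\le\lambda/6$ are dominated by the term $n=2$ on the right. Group the other terms by $n/2\le1+k<n$. In each group $1+k+m\gtrsim n+\lambda$, and the sum of the $\alpha_{k+m,k}$ is at most $4F_{n,m}$. Now apply \eqref{F}.

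For the lower bound take $m=\lfloor\lambda\rfloor$. Summing over dyadic $n$, we have
\[
\sum_nn^{-s}(n+\lambda)^{-s}(1-1/n)^k\lesssim(1+k)^{-s}(1+k+m)^{-s}.
\]
Hence $\Sigma_m\gtrsim\sum_nn^{-s}(n+\lambda)^{-s}F_{n,m}$, and it remains to reverse the inequality in \eqref{F}. If $\lambda<1$, this follows from $\cos(\lambda\sin\theta)\ge\cos1$. If $\lambda\ge1$, substitute $\theta=\vartheta/\sqrt{n\lambda}$. The exponential in \eqref{F} then lies between two fixed Gaussians in $\vartheta$, and
\[
|\lambda\sin\theta-m\theta|\le(|\vartheta|+|\vartheta|^3)/\sqrt{n\lambda}.
\]
So $F_{n,m}\gtrsim n(n\lambda)^{-1/2}$ once $n$ exceeds an absolute constant. Omitting the smaller $n$ changes the right side of \eqref{twosided} only by a bounded factor. This proves the claim.

The series in \eqref{twosided} is comparable to $w_s^{-2}$ when $s>1/4$. It diverges when $0<s\le1/4$, and the case $s\le0$ follows by monotonicity. Finally, $e^{-\varepsilon H}Q_0e^{-\varepsilon H}\to Q_0$ in $\cH^s$. So the density obtained by continuous extension is the one defined in the introduction.
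\end{proof}

We transfer the estimate to $\X^s$ by the usual decomposition of a path of finite $p$-variation into step functions; see \cite{HHK}.

\begin{lemma}\label{lem:transfer}
If $s>1/4$ and $Q\in\X^s(I)$, then $\rho_Q$ exists and $\|\rho_Q\|_{L^2(I;\cY^s)}\lesssim\|Q\|_{\X^s(I)}$.
\end{lemma}

\begin{proof}
Let $\|Q\|_{\X^s}=1$. Define a step function $F_m$ that is reset to $\tilde Q(t)$ whenever $\tilde Q$ has moved by $2^{-m}$ from the previous value. It has $O(2^{8m/5})$ steps and stays within $2^{-m}$ of $\tilde Q$. Thus $F_{m+1}-F_m$ has $O(2^{8m/5})$ steps, with values of norm $O(2^{-m})$. Apply Theorem \ref{thm:collapse} on each step, using that $e^{-itH}$ has period $\pi/b$. The density of $e^{-itH}(F_{m+1}-F_m)e^{itH}$ then has norm $O(2^{-m/5})$ in $L^2\cY^s$. The same holds after regularization by $e^{-\varepsilon H}$, uniformly in $\varepsilon$. Sum over $m$ and let $\varepsilon\to0$ by dominated convergence.
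\end{proof}

\subsection{The flow with a potential}
The next lemma takes the place of a fractional Leibniz rule for $H$. Let $B_V(J)=\int_Je^{itH}V(t)e^{-itH}\,dt$.

\begin{lemma}\label{lem:product}
For $s\ge0$ and $|J|\le1$, uniformly in $R\ge1$,
\[
\|\Lambda_R^sB_V(J)\Lambda_R^{-s}\|\lesssim|J|^{1/8}\|V\|_{L^2(J;Z^s_R)} .
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound with $\|\langle\nabla/R\rangle^sV\|_{L^2L^p}$ on the right, for $p=8/3$ and for $p=4$. For $s=0$ it follows from H\"older's inequality and \eqref{strichartz}, with $(q,r)=(16/3,16/5)$ and $(8,8/3)$ respectively.

Let $s$ be a positive integer. Since $(D^*)^mD^mP_j=(2b)^mj(j-1)\cdots(j-m+1)P_j$, we have $\|\Lambda_R^su\|_{L^2}\sim\sum_{m\le s}R^{-m}\|D^mu\|_{L^2}$, uniformly in $R$. The relations $[D,H]=2bD$ and $[D,V]=-2\partial_{\bar z}V$ give
\[
[D,B_V(J)]=B_{V'}(J),\qquad V'=-2e^{2ibt}\partial_{\bar z}V .
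\]
Iterate this identity. The bound then follows from the case $s=0$ and the multiplier estimate $R^{-m}\|\partial_{\bar z}^mV\|_{L^p}\lesssim\|\langle\nabla/R\rangle^sV\|_{L^p}$ for $m\le s$. For other $s$, use complex interpolation of the bilinear map $(V,u)\mapsto B_V(J)u$. By scaling, the constants for the spaces $\langle\nabla/R\rangle^{-s}L^p$ do not depend on $R$.
\end{proof}

We use Young's theorem \cite{Young} in its Banach space form \cite[Chapter 1]{LCL}. Let $B$ and $F$ be continuous paths of finite $p$-variation, $p<2$, paired by a bounded bilinear map. Then the Riemann--Stieltjes integral $\int^tdB\,F$ exists and is continuous in $t$. Its $p$-variation is at most $C\|B\|_{p\text{-var}}(\|F\|_\infty+\|F\|_{p\text{-var}})$.

Let $I=[t_0,t_1]$ with $|I|\le1$. Apply Lemma \ref{lem:product} to $B_V$ and to $B_V^*=B_{\bar V}$, and use H\"older's inequality. This shows that the path $t\mapsto[B_V([t_0,t]),\,\cdot\,]$ of operators on $\cH^s_R$ has $\frac85$-variation at most $C|I|^{1/8}\|V\|_{L^2Z^s_R}$. Young's theorem gives
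\begin{equation}\label{young}
\Big\|e^{-itH}\int_{t_0}^t[\tilde V,\tilde Q]\,d\tau\;e^{itH}\Big\|_{\X^s_R(I)}\lesssim|I|^{1/8}\|V\|_{L^2(I;Z^s_R)}\|Q\|_{\X^s_R(I)} .
\end{equation}
The Young integral agrees with the weak integral in \eqref{mild}. Indeed, its Riemann sums are the weak integrals of step functions that converge uniformly to $\tilde Q$.

\begin{proposition}\label{prop:linear}
Let $s\ge0$, $I=[t_0,t_1]$, $\|V\|_{L^2(I;Z^s_R)}\le A$ and $F\in L^1(I;\cH^s)$. Given $Q(t_0)\in\cH^s$, the equation $i\partial_tQ=[H+V,Q]+F$ has a unique mild solution in $\X^s(I)$. Uniformly in $R\ge1$,
\[
\|Q\|_{\X^s_R(I)}\lesssim_A\|Q(t_0)\|_{\cH^s_R}+\|F\|_{L^1(I;\cH^s_R)} .
\]
\end{proposition}

\begin{proof}
By \eqref{young}, the Duhamel map is a contraction on intervals of length $c(1+A)^{-8}$. Iterate over such intervals.
\end{proof}

If $V$ is also real and in $L^1L^\infty$, Gr\"onwall's inequality gives uniqueness among bounded operators. The solution is then given by the usual formula in terms of the unitary propagator of $H+V$.

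\subsection{Large potentials}
In this subsection $I=[t_0,t_1]$, $V_\flat$ is slow, and $U_\flat(t)=U_\flat(t,t_0)$. For $W\in L^2L^2\cap L^1L^\infty$ we write $W^\circ(t)=U_\flat(t)^*W(t)U_\flat(t)$.

The next lemma adapts bounds of \cite{FLLS} to $U_\flat$, in the factorized form used in \cite{FS}. For $n=1$ and $V_\flat=0$ it is dual to an orthonormal Strichartz estimate for $H$; see \cite{MS}.

\begin{lemma}\label{lem:dyson}
For an interval $J\subset I$ let $\mathcal W_n=\int W_n^\circ(\tau_n)\cdots W_1^\circ(\tau_1)\,d\tau$, integrated over $\tau_1<\dots<\tau_n$ in $J$. Then
\[
\|\mathcal W_1\|_{\Sc^4}\le C\|W_1\|_{L^2(J;L^2)},\qquad\|\mathcal W_n\|_{\Sc^2}\le C^n\prod_i\|W_i\|_{L^2(J;L^2)}\quad(n\ge2).
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ act on $L^2(J;L^2)$ with the operator valued kernel $\theta(t,\tau)f(t)U_\flat(t,\tau)g(\tau)$, where $\theta$ is scalar and $|\theta|\le1$. We first show that
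\begin{equation}\label{K}
\|\mathcal K\|_{\Sc^4}\lesssim\|f\|_{L^4L^4}\|g\|_{L^4L^4}.
\end{equation}
Lemma \ref{lem:slow} bounds $\mathcal K(t,\tau)$ in $\Sc^2$ when $f(t),g(\tau)\in L^2$. Unitarity bounds it in operator norm when $f(t),g(\tau)\in L^\infty$. By interpolation,
\[
\|\mathcal K(t,\tau)\|_{\Sc^4}\le k(t,\tau):=C\sum_{|m|\le1+bT}\frac{\|f(t)\|_{L^4}\|g(\tau)\|_{L^4}}{|t-\tau-m\pi/b|^{1/2}} .
\]
H\"older's inequality gives $\|(\mathcal K^*\mathcal K)(t,\tau)\|_{\Sc^2}\le(k^*k)(t,\tau)$, and hence $\|\mathcal K\|_{\Sc^4}\le\|k\|_{\Sc^4}$. Cwikel's theorem \cite{Cwikel} says that $a(t)|\partial_t|^{-1/4}$ belongs to the weak Schatten class $\Sc^{4,\infty}\subset\Sc^8$ on $L^2(\R)$, with norm $O(\|a\|_{L^4})$. Each term of $k$ is the product of such an operator, a translation, and the adjoint of such an operator. This proves \eqref{K}.

Let $T_f:L^2\to L^2(J;L^2)$ be the map $u\mapsto f(t)U_\flat(t)u$. Applying \eqref{K} to $T_fT_f^*$ gives $\|T_f\|_{\Sc^8}\lesssim\|f\|_{L^4L^4}$. Write $W_i=f_ig_i$ with $|f_i|=|g_i|$. Then
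\[
\mathcal W_n=T_{\bar f_n}^*\mathcal K_{n-1}\cdots\mathcal K_1T_{g_1},\qquad\mathcal K_i(t,\tau)=\mathbf 1_{t>\tau}\,g_{i+1}(t)U_\flat(t,\tau)f_i(\tau).
\]
H\"older's inequality in Schatten classes finishes the proof.
\end{proof}

\begin{proposition}\label{prop:large}
Let $V_\sharp\in L^2(I;H^{3/2})$ be real, and put $K=\|V_\sharp\|_{L^2L^2}^2$. Let $U(t)=U(t,t_0)$ be the propagator of $H+V_\flat+V_\sharp$. For all $G\in\cH^1$ and $u\in L^2$,
\begin{gather}
\|\rho(UGU^*)-\rho(U_\flat GU_\flat^*)\|_{L^2L^2}\lesssim K^{1/2}\log^{3/2}(2+K)\,\|G\|_{\Sc^2},\label{large}\\
\|Uu\|_{L^4L^4}\lesssim(1+K)^{1/2}\|u\|_{L^2}.\label{crude}
\end{gather}
The constants do not depend on $V_\sharp$.
\end{proposition}

\begin{proof}
Let $\Theta(t,\tau)=U_\flat(t)^*U(t,\tau)U_\flat(\tau)$. This is the unitary propagator generated by $V_\sharp^\circ$. For $J=[\tau,\tau']$ put
\[
\Theta_J=\Theta(\tau',\tau),\qquad\Gamma_W(J)=\int_JW^\circ\,dt,\qquad\Gamma_J=\Gamma_{V_\sharp}(J),\qquad K_J=\|V_\sharp\|^2_{L^2(J;L^2)} .
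\]
By repeated bisection choose nested partitions $\mathcal P_m$ of $I$ into $2^m$ intervals with $K_J=2^{-m}K$. Stop at the first $m=m_0$ for which $CK_J^{1/2}\le1/2$, where $C$ is the constant of Lemma \ref{lem:dyson}. Then $L:=1+m_0\lesssim\log(2+K)$.

\smallskip
\emph{1. The propagator in $\Sc^4$.} Let $e(J)=\|\Theta_J-e^{-i\Gamma_J}\|_{\Sc^2}$. For $J\in\mathcal P_{m_0}$, the Dyson series and Lemma \ref{lem:dyson} give $\|\Theta_J-1+i\Gamma_J\|_{\Sc^2}\lesssim K_J$. Also $\|e^{-i\Gamma_J}-1+i\Gamma_J\|_{\Sc^2}\le\|\Gamma_J\|_{\Sc^4}^2\lesssim K_J$. Hence $e(J)\lesssim K_J$ on the finest partition.

For bounded self-adjoint $A$ and $B$, the derivative of $e^{i\theta(A+B)}e^{-i\theta B}e^{-i\theta A}$ in $\theta$ has $\Sc^2$ norm $\|[A,e^{-i\theta B}]\|_{\Sc^2}\le\theta\|[A,B]\|_{\Sc^2}$. Therefore
\[
\|e^{-iB}e^{-iA}-e^{-i(A+B)}\|_{\Sc^2}\le\|A\|_{\Sc^4}\|B\|_{\Sc^4}.
\]
Let $J$ have the left part $J_1$ and the right part $J_2$ in the next partition. Then $\Theta_J=\Theta_{J_2}\Theta_{J_1}$. Since all the factors are unitary,
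\[
e(J)\le e(J_1)+e(J_2)+C'K_J .
\]
It follows that $e(J)\lesssim LK_J$ for every interval of every partition. The operator $\Theta_J-e^{-i\Gamma_J}$ has norm at most $2$, so its $\Sc^4$ norm is at most $(2e(J))^{1/2}$. Consequently
\begin{equation}\label{S4}
\|\Theta_J-1\|_{\Sc^4}\le\|\Gamma_J\|_{\Sc^4}+(2e(J))^{1/2}\lesssim(LK_J)^{1/2}.
\end{equation}

\smallskip
\emph{2. Telescoping.} Let $W\in L^2L^2\cap L^1L^\infty$, and let $\tau_J$ be the left end point of $J$. Put
\[
\mathcal A=\int_IU^*WU\,dt=\int_I\Theta(t,t_0)^*W^\circ(t)\Theta(t,t_0)\,dt,\qquad\mathcal A_m=\sum_{J\in\mathcal P_m}\Theta(\tau_J,t_0)^*\Gamma_W(J)\Theta(\tau_J,t_0).
\]
The contribution of $J\in\mathcal P_m$ to $\mathcal A_{m+1}-\mathcal A_m$ is unitarily equivalent to $\Theta_{J_1}^*\Gamma_W(J_2)\Theta_{J_1}-\Gamma_W(J_2)$. By \eqref{S4} and Lemma \ref{lem:dyson}, its $\Sc^2$ norm is at most
\begin{equation}\label{piece}
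C(LK_J)^{1/2}\|W\|_{L^2(J;L^2)}.
\end{equation}
The contribution of $J=[\tau,\tau']\in\mathcal P_{m_0}$ to $\mathcal A-\mathcal A_{m_0}$ is unitarily equivalent to
\[
\Theta_J^*\Big(\int_J\Theta(\tau',t)W^\circ(t)\Theta(t,\tau)\,dt-\Gamma_W(J)\Big)+(\Theta_J^*-1)\Gamma_W(J).
\]
Expand the two propagators in the integral. At order $n\ge2$ we get $n$ integrals of the form $\mathcal W_n$, each with one factor $W$ and $n-1$ factors $V_\sharp$. So this contribution also obeys \eqref{piece}. Sum over $J$ by Cauchy--Schwarz, and then over the $L$ levels. Since $\mathcal A_0=\Gamma_W(I)$, we obtain
\begin{equation}\label{dual}
\Big\|\int_IU^*WU\,dt-\int_IU_\flat^*WU_\flat\,dt\Big\|_{\Sc^2}\lesssim L^{3/2}K^{1/2}\|W\|_{L^2L^2}.
\end{equation}

By duality this gives \eqref{large} for $G$ of finite rank. Both densities depend continuously on $G\in\cH^1$, by Proposition \ref{prop:linear} and Lemma \ref{lem:transfer}, so \eqref{large} follows in general. Finally, \eqref{dual} and Lemma \ref{lem:dyson} give $\|\mathcal A\|\lesssim(1+K)\|W\|_{L^2L^2}$, which is dual to \eqref{crude}.
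\end{proof}

\section{Well-Posedness of the System}\label{sec:wp}

We treat positive times. The arguments for negative times are the same.

\subsection{Local solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Write \eqref{mild} as $Q=e^{-itH}Q_0e^{itH}+\mathcal L Q+\mathcal B(Q,Q)$. Here $\mathcal LQ$ is the Duhamel integral of $[v*\rho_Q,\Pi]$, and $\mathcal B(Q_1,Q_2)$ is that of $[v*\rho_{Q_1},Q_2]$. Convolution with $v$ is bounded on $\cY^s$. For $T\le1$, Lemma \ref{lem:transfer}, \eqref{embed} and \eqref{young} give
\[
\|\mathcal LQ\|_{\X^s}\lesssim T^{1/2}\|v\|\,\|Q\|_{\X^s},\qquad\|\mathcal B(Q_1,Q_2)\|_{\X^s}\lesssim T^{1/8}\|v\|\,\|Q_1\|_{\X^s}\|Q_2\|_{\X^s}.
\]
For the stated $T$ we obtain a contraction on the ball of radius $2(1+\|Q_0\|_{\cH^s})$. Both terms are linear in $v$, so the fixed point is Lipschitz in $(Q_0,v)$. The same estimates on short intervals give uniqueness in all of $\X^s$.
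\end{proof}

We record three consequences.

\emph{Self-adjointness.} If $v$ and the $l_j$ are real, then $Q^*$ is a solution whenever $Q$ is. So self-adjoint data have self-adjoint solutions, and $v*\rho_Q$ is then real.

\emph{Stability.} Suppose that a solution is bounded by $A$ in $\cH^s$ on $[0,T]$. Apply the local result on finitely many consecutive intervals. This gives $\epsilon_0>0$, depending only on $A$, $T$ and $\|v\|$, with the following property. If $(Q_0,v)$ is changed by $\epsilon\le\epsilon_0$, the new solution exists on $[0,T]$ and differs from the old one by $O(\epsilon)$ in $\X^s$.

\emph{Persistence of regularity.} Let $1/4<s'<s$, and let $Q\in\X^{s'}([0,T])$ be a solution with $Q_0\in\cH^s$. Then $Q\in\X^s([0,T])$, with a bound that depends only on $\|Q\|_{\X^{s'}}$, $\|Q_0\|_{\cH^s}$, $\|v\|$ and $T$. Indeed, $V=v*\rho_Q$ is in $L^2\cY^{s'}$. Use \eqref{embed} and Proposition \ref{prop:linear} with $F=[V,\Pi]$. They give $Q\in\X^{s''}$ for every $s''\in[s',s]$ with $s''<s'+\min(s'-\frac14,\frac14)$. Finitely many such steps reach $s$.

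\begin{remark}
For $s=1$ we have $\rho_Q\in L^2H^{3/2}$. Multiplication by a function in $H^{3/2}$ is bounded on the domain of $\Lambda$, so the integrand of \eqref{mild} is in $L^2\cH^1$. By \cite[Proposition 1]{Dong}, our solution then lies in the Strichartz space $\mathbf N_T$ of that paper. Thus Theorem \ref{thm:main}(i) contains \cite[Theorem 1]{Dong}.
\end{remark}

\subsection{Global solutions}
In this subsection the $l_j$ and $v\in\ell^1L^{2,\infty}$ are real. Note that $v\in L^1\cap L^{8/7}$. For every $M\ge2$ we can write
\begin{equation}\label{splitv}
v=v_1+v_2,\qquad\|v_1\|_{L^1}\lesssim M^{-1},\qquad\|v_2\|_{\ell^1L^2}\lesssim(\log M)^{1/2}.
\end{equation}
To see this, let $a_C$ be the weak $L^2$ norm of $v$ on the square $C$, and let $v_2=v\mathbf 1_{|v|\le Ma_C}$ on $C$. Then $\|v_1\|_{L^1(C)}\le2a_C/M$ and $\|v_2\|_{L^2(C)}^2\le a_C^2(1+2\log M)$.

The main step is an a priori bound for regular solutions in terms of a rough norm of the data.

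\begin{proposition}\label{prop:apriori}
Let $s=\frac14+\delta$ with $0<\delta<\frac14$, and let $A,T>0$. Let $Q\in\X^1([0,T'])$, $T'\le T$, be a self-adjoint solution with $\|Q_0\|_{\cH^s}\le A$. Then $\|\rho_Q\|_{L^2([0,T'];\cE)}$ is bounded by a constant that depends only on $A$, $T$, $s$, $b$, $v$ and $\Pi$.
\end{proposition}

\begin{proof}
Implicit constants depend only on the listed quantities, and not on the large parameter $N$. Put $\rho=\rho_Q$ and $V=v*\rho$, which lies in $L^2H^{3/2}\subset L^2L^\infty$. If $U(t)$ is the propagator of $H+V$, then $\Pi+Q(t)=U(t)(\Pi+Q_0)U(t)^*$.

Fix a smooth even function $0\le\chi\le1$, supported in the unit ball and equal to $1$ for $|\xi|\le1/2$. The multiplier $\chi_N=\chi(-iN\nabla)$ is bounded on $L^1$ and $L^2$, uniformly in $N$. Put $V_\flat=\chi_NV$, $V_\sharp=V-V_\flat$ and
\[
\beta(t)=\|\chi_N\rho\|_{L^2([0,t];\dot H^{1/2})}+N^{-1}\|V_\sharp\|_{L^2([0,t];L^2)} .
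\]
This function is continuous and $\beta(0)=0$. Assume $\beta(t_1)\le1$ and work on $[0,t_1]$. We will show that $\beta(t_1)\le1/2$ if $N$ is large. By the assumption, $V_\flat$ is slow with norm $O(1)$, and Proposition \ref{prop:large} applies with $K\le N^2$.

\smallskip
\emph{1. Splitting the data.} With the notation \eqref{omega}, write $Q_0=Q_\infty+G\omega+\omega G^*$, where
\[
Q_\infty=\sum_{j,k\ge N^2}P_jQ_0P_k,\qquad G=\sum_{k<N^2}g_k^{-1/2}\Big(\frac12P_k+\sum_{j>k}P_j\Big)Q_0P_k .
\]
Since $g_k^{-1/2}\le(1+k)^{(1+\delta)/2}$, we have
\begin{equation}\label{sizes}
\|Q_\infty\|_{\cH^s}\le A,\qquad\|Q_\infty\|_{\Sc^2}\lesssim N^{-2s}=N^{-\frac12-2\delta},\qquad\|G\|_{\Sc^2}\lesssim N^{1+\delta-2s}=N^{\frac12-\delta}.
\end{equation}
Put $Y=U_\flat\omega$ and $E=(U-U_\flat)\omega$. By Lemma \ref{lem:slow}, $\|Y\|_{L^2\to L^\infty}\lesssim1$. Duhamel's formula gives
\begin{equation}\label{E}
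U(t)^*E(t)=-i\int_0^tU^*V_\sharp Y\,d\tau,\qquad\|V_\sharp Y\|_{\Sc^2}\lesssim\|V_\sharp\|_{L^2}.
\end{equation}
The quantity $\|E\|_{\Sc^2}^2$ counts the particles that $V_\sharp$ has excited out of the state $\omega^2$. Define the absolutely continuous function
\[
n(t)=N^{1-2\delta}+\|E(t)\|_{\Sc^2}^2 .
\]

\smallskip
\emph{2. Splitting the density.} Since $U\omega=Y+E$ and $\Pi=\omega S\omega$, we have $\rho=\rho_\flat+\rho_\infty+\rho_1+\rho_2$, where
\begin{align*}
\rho_\flat&=\rho\big(U_\flat(\Pi+Q_\infty)U_\flat^*-\Pi\big),&\rho_\infty&=\rho(UQ_\infty U^*)-\rho(U_\flat Q_\infty U_\flat^*),\\
\rho_1&=2\operatorname{Re}\rho\big((UG+ES)Y^*\big),&\rho_2&=2\operatorname{Re}\rho\big((UG+\tfrac12ES)E^*\big).
\end{align*}
The operator in $\rho_\flat$ solves the linear equation with potential $V_\flat$, datum $Q_\infty$ and source $[V_\flat,\Pi]$. Lemma \ref{lem:comm}, Proposition \ref{prop:linear} and Lemma \ref{lem:transfer} give $\|\rho_\flat\|_{L^2\cY^s}\lesssim1$. Since $w_s\sim|\xi|^{1/2-2\delta}$ for $|\xi|\le1$,
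\begin{equation}\label{rflat}
\|\chi_N\rho_\flat\|_{L^2\dot H^{1/2}}\lesssim N^{-2\delta},\qquad\|(1-\chi_N)\rho_\flat\|_{L^2L^2}\lesssim N^{\frac12-2\delta}.
\end{equation}
By \eqref{large}, \eqref{factor} and \eqref{sizes},
\begin{equation}\label{rrest}
\|\rho_\infty\|_{L^2L^2}\lesssim N^{\frac12-\delta},\qquad\|\rho_1(t)\|_{L^2}^2\lesssim n(t),\qquad\|\rho_2(t)\|_{L^1}\lesssim n(t).
\end{equation}
We also need a crude bound for $\rho_2$ in $L^2L^2$. By \eqref{crude} and Minkowski's inequality, for any $F\in\Sc^2$ the kernel of $U(t)F$ has norm $O(N\|F\|_{\Sc^2})$ in $L^4_{t,x}L^2_y$. By \eqref{sizes} and \eqref{E}, the kernels of $UG$, $E$ and $ES$ then have norm $O(N^2)$ in that space. Hence
\begin{equation}\label{r2}
\|\rho_2\|_{L^2L^2}\lesssim N^4 .
\end{equation}

\smallskip
\emph{3. Counting the excitations.} Use \eqref{splitv} with $M=N^4$. Put $V_2=v_2*(1-\chi_N)\rho_2$ and $V_1=V_\sharp-V_2$. By \eqref{rflat}--\eqref{r2}, there is a function $h$ with $\|h\|_{L^2_t}\lesssim N^{1/2-\delta}$ such that
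\begin{equation}\label{V12}
\|V_1(t)\|_{L^2}\lesssim h(t)+n(t)^{1/2},\qquad\|V_2(t)\|_{\ell^1L^2}\lesssim(\log N)^{1/2}\,n(t).
\end{equation}
By \eqref{E}, $n'=2\operatorname{Im}\Tr(V_\sharp YE^*)$ almost everywhere. Cauchy--Schwarz gives
\[
|\Tr(V_1YE^*)|\lesssim\|V_1\|_{L^2}\,n^{1/2}\lesssim h^2+n .
\]
The same argument for $V_2$ would give the power $n^{3/2}$. We use instead that $\|U-U_\flat\|\le2$, together with Lemma \ref{lem:slow}:
\begin{equation}\label{unitarity}
|\Tr(V_2YE^*)|=\big|\Tr\big(V_2U_\flat\omega^2(U-U_\flat)^*\big)\big|\le2\|V_2U_\flat\omega^2\|_{\Sc^1}\lesssim(\log N)^{1/2}\,n .
\end{equation}
Thus $n'\lesssim h^2+(\log N)^{1/2}n$, and $n(0)=N^{1-2\delta}$. By Gr\"onwall's inequality,
\[
n(t)\lesssim N^{1-2\delta}e^{C\sqrt{\log N}}\lesssim N^{1-\delta}.
\]

\smallskip
\emph{4. Closing the argument.} Since $\ell^1L^2\subset L^2$, \eqref{V12} now gives $\|V_\sharp\|_{L^2L^2}\lesssim N^{1-\delta}(\log N)^{1/2}$. The operator $\chi_N$ maps $L^2$ to $\dot H^{1/2}$ with norm $O(N^{-1/2})$, and $L^1$ to $\dot H^{1/2}$ with norm $O(N^{-3/2})$. By \eqref{rflat} and \eqref{rrest},
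\[
\|\chi_N\rho\|_{L^2\dot H^{1/2}}\lesssim N^{-2\delta}+N^{-\frac12}N^{\frac{1-\delta}2}+N^{-\frac32}N^{1-\delta}.
\]
Hence $\beta(t_1)\le CN^{-\delta/2}$. Fix $N$ so large that this is at most $1/2$. By continuity $\beta(T')\le1$. All the bounds above then hold on $[0,T']$, and they give $\|\rho\|_{L^2\cE}\lesssim N^4$.
\end{proof}

Next we recover the derivatives.

\begin{proposition}\label{prop:upgrade}
In the setting of Proposition \ref{prop:apriori}, $\|Q\|_{\X^s([0,T'])}$ is bounded by a constant that depends only on $A$, $T$, $s$, $b$, $v$ and $\Pi$.
\end{proposition}

\begin{proof}
By unitarity, Lemma \ref{lem:comm} and Proposition \ref{prop:apriori},
\[
\|Q(t)\|_{\Sc^2}\le\|Q_0\|_{\Sc^2}+\int_0^t\|[V,\Pi]\|_{\Sc^2}\,d\tau\lesssim1 .
\]
Let $0<\eta\le1$, and let $I=[t_0,t_1]$ be an interval with $\|\rho\|_{L^2(I;\cE)}\le\eta$. The number $M=\|\rho\|_{L^2(I;\cY^s)}$ is finite. Define $R\ge1$ by
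\[
R^{2s}=1+\|Q(t_0)\|_{\cH^s}^2+\eta M .
\]
Since $w_s\sim|\xi|^{2s}$ for $|\xi|\ge1$, Cauchy--Schwarz gives
\[
\|\langle\nabla/R\rangle^s\rho\|_{L^2(I;\cE)}^2\lesssim\eta^2+R^{-2s}\eta M\lesssim1 .
\]
Convolution with $v\in L^1\cap L^{8/7}$ maps $L^2+L^4$ into $L^{8/3}+L^4$. Therefore $\|V\|_{L^2(I;Z^s_R)}\lesssim1$. By \eqref{Rnorms} and Lemma \ref{lem:comm}, also $\|Q(t_0)\|_{\cH^s_R}\lesssim1$ and $\|[V,\Pi]\|_{L^1(I;\cH^s_R)}\lesssim1$. Proposition \ref{prop:linear} yields $\|Q\|_{\X^s_R(I)}\lesssim1$. By \eqref{Rnorms} and Lemma \ref{lem:transfer},
\[
M+\|Q\|_{\X^s(I)}\le C_1R^{2s}=C_1\big(1+\|Q(t_0)\|_{\cH^s}^2+\eta M\big),
\]
where $C_1\ge1$ does not depend on $\eta$ or $I$. Choose $\eta=1/C_1$. Then $\|Q\|_{\X^s(I)}\le C_1(1+\|Q(t_0)\|_{\cH^s}^2)$. By Proposition \ref{prop:apriori}, $[0,T']$ is the union of a bounded number of such intervals, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
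Let first $1/4<s<1/2$. Suppose that $Q_0\in\cH^1$ is self-adjoint. Proposition \ref{prop:upgrade} and persistence of regularity bound the $\cH^1$ norm of the solution on every bounded part of its interval of existence. So the solution is global. Its norm in $\X^s([0,T])$ is bounded in terms of $T$ and $\|Q_0\|_{\cH^s}$. Such data are dense among the self-adjoint elements of $\cH^s$, and stability gives (ii) for this $s$. For $s\ge1/2$, the bound in $\X^s$ follows by persistence of regularity, and the Lipschitz property by stability.

For (iii), fix an integer $k\ge5$ and a real $v_0\in\ell^1L^{2,\infty}$. By (ii) and stability, $v_0$ has an open neighborhood in $L^1(\R^2;\R)$ with the following property. For $v$ in this neighborhood, all self-adjoint data with $\|Q_0\|_{\cH^{1/4+1/k}}\le k$ have solutions that are uniformly bounded in $\X^{1/4+1/k}([-k,k])$. Let $O_k$ be the union of these neighborhoods over $v_0$. It is open, and it contains the dense set of real functions in $\ell^1L^{2,\infty}$. Hence $\bigcap_kO_k$ is a dense $G_\delta$ set. A bounded subset of $\cH^s$ lies in the $k$-th ball above for all large $k$. So for $v\in\bigcap_kO_k$ the conclusion of (ii) follows from persistence of regularity and stability.
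\end{proof}

\subsection{Ill-posedness at the threshold}
We use small data on high Landau levels whose density does not tend to zero. In the limit they act on the Fermi sea as an external potential.

\begin{proof}[Proof of Theorem \ref{thm:ill}]
\emph{1. The data.} Choose $k_0$ such that $|l_k|\le1/2$ for $k\ge k_0$. Let $\psi(x)=e^{-|x|^2}$ and
\[
G_n=n^{-1/2}\sum_{k\ge k_0}(1-1/n)^kP_k\psi P_k,\qquad Q_{0,\nu}=\frac1\nu\sum_{i=\nu+1}^{2\nu}G_{2^i}.
\]
These operators are nonnegative and commute with $H$. They live on the levels $k\ge k_0$, and $\|G_n\|\le n^{-1/2}$. This gives the last assertion of the theorem. For $s\ge0$ we have $(1+k)^{2s}(1-1/n)^k\lesssim n^{2s}$. By \eqref{blocks} and \eqref{F},
\[
\|G_n\|_{\cH^s}^2\lesssim n^{2s-1}\int|\hat\psi|^2F_{n,0}\,d\xi\lesssim n^{2s-1/2}.
\]
In particular $|\langle G_n,G_{n'}\rangle_{\cH^{1/4}}|\le\|G_n\|_{\cH^{1/2}}\|G_{n'}\|_{\Sc^2}\lesssim(n/n')^{1/4}$. Therefore
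\[
\|Q_{0,\nu}\|_{\cH^{1/4}}\lesssim\nu^{-1/2},\qquad\|Q_{0,\nu}\|_{\Sc^2}\lesssim2^{-\nu/4}.
\]
The density of $P_k\psi P_k$ is $p_k^2*\psi$, with Fourier transform $\frac b{2\pi}\alpha_{kk}\hat\psi$. By \eqref{F}, $n^{-1/2}F_{n,0}$ is at most $C\min(n^{1/2},|\xi|^{-1})$, and it tends to $(4\pi\lambda)^{-1/2}$ as $n\to\infty$. Hence $f_\nu=\rho(Q_{0,\nu})$ satisfies
\[
\|f_\nu\|_{L^2}\lesssim\nu^{1/2},\qquad f_\nu\to f\ \text{ in }\cE,\qquad\hat f=c\,\hat\psi/|\xi|,\quad c>0 .
\]
Since $\hat f>0$ and $v\neq0$, we have $v*f\ne0$.

\smallskip
\emph{2. The response of the Fermi sea.} Let $T\le1$, and let $V\in L^2([0,T];H^{3/2})$ be real with $\|V\|_{L^2\cE}\le1$. Let $U$ be the propagator of $H+V$, and put $r_V=\rho(U\Pi U^*-\Pi)$. We claim that
\begin{equation}\label{response}
\|r_V\|_{L^2L^2}\lesssim T^{1/2}\|V\|_{L^2L^2},\qquad\|r_V\|_{L^2\cE}\lesssim T^{1/2}\|V\|_{L^2\cE}.
\end{equation}
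Split $V=V_\flat+V_\sharp$ at frequency $1$. Then $V_\flat$ is slow and $\|V_\sharp\|_{L^2L^2}\le1$. For $h\in H^1$ and $t\ge\tau$, let $\sigma_h(t)$ be the density of $U(t,\tau)[h,\Pi]U(\tau,t)$. By \eqref{large} and Lemma \ref{lem:comm}, replacing $U$ by $U_\flat$ changes $\sigma_h$ by $O(\|h\|_{\cE})$ in $L^2L^2$.

Take $\delta=1/8$ in \eqref{omega}. We have $U_\flat h\Pi U_\flat^*=(U_\flat h\omega S)(U_\flat\omega)^*$, and the term with $\Pi h$ is the adjoint of a similar product. So \eqref{factor} and Lemma \ref{lem:slow} give $\|\sigma_h\|_{L^2L^2}\lesssim\|h\|_{L^2}$. If $\hat h$ is supported in the unit ball, then $\|[h,\Pi]\|_{\cH^{1/2}}\lesssim\|h\|_{\cE}$. In that case Proposition \ref{prop:linear} and Lemma \ref{lem:transfer}, applied to $U_\flat$, give $\|\sigma_h\|_{L^2\cE}\lesssim\|h\|_{\cE}$. Now use
\[
U\Pi U^*-\Pi=-i\int_0^tU(t,\tau)[V(\tau),\Pi]U(\tau,t)\,d\tau
\]
and Minkowski's inequality. Taking $h=V(\tau)$ gives the first bound in \eqref{response}. Taking $h=V_\sharp(\tau)$ and $h=V_\flat(\tau)$ separately gives the second.

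\smallskip
\emph{3. The limit.} Suppose that the solutions $Q_\nu$ exist on $[0,T]$ and tend to zero in $C([0,T];\Sc^2)$. We may decrease $T$. The free evolution of $Q_{0,\nu}$ is constant. So \eqref{large}, with $V_\flat=0$, shows that $V_\nu=v*\rho_{Q_\nu}$ satisfies
\[
V_\nu=v*(f_\nu+r_{V_\nu}+e_\nu),\qquad\|e_\nu\|_{L^2L^2}\lesssim2^{-\nu/4}\big(1+\|V_\nu\|_{L^2L^2}\big)^2 .
\]
Assume that $\|V_\nu\|_{L^2\cE}\le1$ and $\|V_\nu\|_{L^2L^2}\le\nu$ on an interval $[0,t_1]\subset[0,T]$. Then $e_\nu=o(1)$, and by \eqref{response} the two norms are at most $CT^{1/2}+o(1)$ and $C\nu^{1/2}+CT^{1/2}\nu$. By continuity, both assumed bounds hold on $[0,T]$ if $T$ is small and $\nu$ is large. For small $T$ we then get
\[
\|V_\nu-v*f\|_{L^2\cE}\le\tfrac14\|V_\nu\|_{L^2\cE}+o(1),\qquad\text{so that}\qquad\limsup_{\nu\to\infty}\|V_\nu-v*f\|_{L^2\cE}\le\tfrac13\|v*f\|_{L^2\cE}.
\]
Hence a subsequence of $V_\nu$ converges weakly in $L^2\cE$ to some $V\ne0$.

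Pass to the limit in \eqref{mild}. Tested against Schwartz functions, the quadratic term is at most $C\|V_\nu\|_{L^2\cE}\sup_t\|Q_\nu\|_{\Sc^2}$, which tends to zero. The term containing $\Pi$ is weakly continuous in the potential, by Lemma \ref{lem:comm}. We conclude that $[V(t),\Pi]=0$ for almost every $t$. The kernel of this commutator has modulus $|V(t,x)-V(t,y)|\,|\phi(x-y)|$, where $\phi=\sum l_jp_j\neq0$. So $V(t)$ has a nonzero period. A periodic function in $L^2+L^4$ vanishes, and this contradicts $V\ne0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Let $\Pi\ne0$ be self-adjoint and satisfy \eqref{hyp}, and let $v\neq0$ be a finite real measure. Among the spaces $\cH^s$ with $s\ge0$, Equation \eqref{main} is then locally well-posed exactly when $s>1/4$. In the same range it is globally well-posed for self-adjoint data if $v\in\ell^1L^{2,\infty}$, and also for a generic $v\in L^1$.

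We have not decided whether the solutions are global for every real $v\in L^1$. The assumption on $v$ enters mainly through \eqref{splitv}, which bounds the constant in \eqref{unitarity} by $(\log N)^{1/2}$. For a singularity $|x|^{-a}$ with $1<a<2$, that constant becomes a power of $N$, and the Gr\"onwall argument does not close. A different bound on the number of excited particles would be needed in that case.

\end{document}
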